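\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{\large\bf Ghost Diffraction: Exact Correlated Trajectories\\
and the Sharp Limit of Local Explanation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far correlated initial conditions can explain
two-photon ghost diffraction. Suppose the idler screen has efficiency
$\eta_2$ and may stand in any of $m$ planes. For $\eta_2\le1/m$ we give
a local deterministic trajectory model that reproduces the quantum
counts exactly, for every source, mask and aperture. A second local
model covers every $\eta_2<2/m$, provided the signal efficiency is below
an explicit bound independent of source and mask. The value $2/m$ is
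sharp. Above it, a Gaussian source and absorbing slits in the signal arm
can violate a Bell inequality, however small the signal efficiency. With
a perfect idler screen, any two planes and one fixed pinhole suffice.
\end{abstract}

\section{INTRODUCTION}

In ghost diffraction \cite{Strek}, the signal photon of a pair crosses a
slit mask on its way to a detector $D_1$, while the idler photon travels
freely to a screen. The idler counts that coincide with $D_1$ form a
diffraction pattern of the mask. Dalton \cite{Dalton} proposed a causal
explanation in which two particles leave a common point with opposite
velocities, each guided by its own wave. His numerical histograms
resemble the expected patterns, with small visible differences. This
leaves two questions. Can such a model be exact, and for which ghost
experiments can any local model succeed?

Later work showed that classical beams can produce ghost patterns
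\cite{Ben02}, and that combining image and diffraction data certifies
entanglement \cite{Ben04,DAngelo}. Entanglement does not exclude local
trajectories. A Gaussian source has a positive Wigner function, which is
a local model for all unmasked position measurements \cite{Bell}, and
this model extends to certain non-Gaussian measurements \cite{Jabbour}.
The Bell violations closest to our setting use parity or other
additional observables in both arms \cite{BW,Larsson}, gratings in both
arms \cite{Barros}, or a non-Gaussian source \cite{Schnee}. For lossy
detection, the standard state-independent result is that a party with
$m$ settings admits a local model up to efficiency $1/m$ \cite{MP}. That
value is optimal when the other party's detector is perfect \cite{VPB}.

Here we answer both questions analytically. Let $\eta_1>0$ be the
efficiency of $D_1$. Let the idler screen have efficiency $\eta_2$ and
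$m$ possible positions, and put $r=m\eta_2$. We prove the following.

\begin{enumerate}
\item For $r\le1$, a modification of Dalton's model is exact for every
source, mask and aperture. This includes the single-screen arrangement
of \cite{Strek,Dalton} with perfect detectors.
\item For $1<r<2$, an exact local model exists whenever
$\eta_1\le(2-r)^3/128$.
\item For $r>2$ and every $\eta_1$, some ghost diffraction experiments
have no local model.
\item For $m=2$ and $\eta_2=1$, the same is true for any two planes,
with a single fixed pinhole as $D_1$.
\end{enumerate}

Thus, as $\eta_1\to0$, the idler efficiency up to which all ghost
experiments are local is exactly $2/m$, twice the standard value. The
violations use a Gaussian source, absorbing slits and an idler arm with
no optical elements. They do not assume fair sampling. We start with the
two local models.

\section{CORRELATED TRAJECTORY MODELS}

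We use scalar paraxial optics with one transverse coordinate and wave
number $k$. Propagation over a distance $Z$ is the unitary operator
$U_Z=\exp(-iZp^2/2k)$, where $p=-i\,d/dx$. Its kernel is symmetric and
proportional to $\exp[ik(x-x')^2/2Z]$. The source is a normalized
amplitude $\Phi(x_2,x_1)$, with $1$ for the signal and $2$ for the
idler. We also regard $\Phi$ as a Hilbert--Schmidt integral operator.
Mixed sources are treated by mixing the models below.

The mask $T(x)$, with $|T|\le1$, is at distance $Z_0$ from the crystal.
A \emph{slit mask} is the indicator function of finitely many intervals.
The aperture of $D_1$, with indicator function $D$, is a further
distance $Z_1$ away. A signal setting is a pair $s=(T,D)$. The idler
screen stands at one of the distinct distances $z_1,\dots,z_m>0$ from
the crystal. Put
\begin{equation}
K_s=DU_{Z_1}TU_{Z_0},\qquad \rho=\Phi\Phi^\dagger,\qquad
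\sigma_s=\Phi\,(K_s^\dagger K_s)^{\mathsf T}\,\Phi^\dagger .
\end{equation}
For a region $A$ of screen $j$, let
$\Pi_j(A)=U_{z_j}^\dagger1_AU_{z_j}$, and define
$\rho_j(A)=\Tr\rho\,\Pi_j(A)$, $f_{s,j}(A)=\Tr\sigma_s\Pi_j(A)$ and
$P_s=\Tr\sigma_s$. We use the same symbols for these measures and their
densities. Writing $C$ for a count at $D_1$, the quantum probabilities
per emitted pair are
\begin{equation}\label{QM}
\Pr(C|s)=\eta_1P_s,\quad \Pr(A|j)=\eta_2\rho_j(A),\quad
\Pr(C,A|s,j)=\eta_1\eta_2f_{s,j}(A).
\end{equation}
These also fix the probabilities of all events with missing counts.

A \emph{local model} gives each pair initial data whose distribution
does not depend on the choices of $s$ and $j$. The response of $D_1$ is
a function of these data and $s$. The idler outcome, a position or no
count, is a function of these data and $j$. Local randomness can be
included in the initial data. The model is \emph{exact} if it reproduces
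(\ref{QM}).

Dalton's model is local in this sense. With axial distance $z$ in place
of time, his trajectory-wave ordering interaction (TWOI) for a wave
$\psi$ reads
\begin{equation}\label{TWOI}
\frac{d}{dz}(\dot x-u)=-(\dot x-u)F,\qquad
u=\frac1k\operatorname{Im}\frac{\partial_x\psi}{\psi},\qquad F>0 .
\end{equation}
For any $F$, the flow lines $\dot x=u$ are solutions. Let
$Q(x,z)=\int_{-\infty}^x|\psi|^2$. The continuity equation gives
$\partial_zQ=-u\,\partial_xQ$, so the flow lines are the level curves of
$Q$ wherever $\psi$ is smooth and nonzero. We use these level curves as
the definition of flow lines for any square-integrable wave. They carry
the density $|\psi|^2$ from one plane to the next.

\begin{theorem}\label{th1}
If $r\le1$, every source has an exact local deterministic model in which
both particles follow flow lines. One model serves all masks, all
apertures and every $\eta_1\le1$.
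\end{theorem}

\begin{proof}
At emission, choose a plane $i$ uniformly and a point $y$ with density
$\rho_i$. Launch the normalized signal wave
\begin{equation}
\phi(x)=(U_{z_i}\Phi)(y,x)\big/\sqrt{\rho_i(y)} .
\end{equation}
Start both particles at a common point drawn from $|\phi|^2$. The idler
follows the straight line to $(y,z_i)$, which is a ray of a spherical
wave centered on the starting point. It is registered with probability
$r$ if the screen is in plane $i$, and is not registered otherwise.

The signal follows a flow line of its wave. At the mask it survives with
probability $|T(x)|^2$, so the survivors have density
$|TU_{Z_0}\phi|^2$. They follow the flow lines of the transmitted wave.
The signal therefore enters $D_1$ with probability $\|K_s\phi\|^2$, and
it is then registered with probability $\eta_1$. All these decisions use
uniform random numbers fixed at emission.

Since $\rho_i(y)\|K_s\phi\|^2=f_{s,i}(y)$, averaging over $i$ gives
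(\ref{QM}).
\end{proof}

This construction combines the setting-guessing strategy of \cite{MP}
with Klyshko's advanced wave \cite{Klyshko}, used here as an initial
condition. For an ideally correlated source,
$\phi\propto\exp[ik(x-y)^2/2z_i]$. The two initial transverse velocities
are then opposite, as Dalton assumed. The essential change is the center
of curvature of the signal wave, which moves from the emission point to
the idler's destination in the unfolded picture.

To pass $r=1$, the initial data must sometimes fix positions on two
screens. Let $R_t$ be the finite-rank projector onto the eigenvectors of
$\rho$ with eigenvalue above $t>0$. For $i\ne j$ define
\begin{equation}\label{mu}
\mu_{ij}(A\times B)=\int_0^\infty
\|\Pi_i(A)R_t\Pi_j(B)\|_{\rm HS}^2\,dt .
\end{equation}
This measure has the nonnegative density
$\int|(U_{z_i}R_tU_{z_j}^\dagger)(y,y')|^2dt$. Its marginals are
$\rho_i$ and $\rho_j$, because $\int R_t\,dt=\rho$. The same slicing of
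$\rho$, an idea due to Connes, is used for nonlocal games in
\cite{Vidick}.

\begin{lemma}\label{cut}
For every setting $s$, all regions $A,B$ and every $\epsilon>0$,
\begin{equation}\label{cuteq}
f_{s,i}(A)+f_{s,j}(B)-(1+\epsilon)P_s
\le8\epsilon^{-3}\mu_{ij}(A\times B).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_i(A)$, $\Pi'=\Pi_j(B)$ and $S=\Pi+\Pi'-1$, so that
$\|S\|\le1$. Let $n(\tau)$ count the eigenvalues of
$\Phi^\dagger(S-\epsilon)\Phi$ above $\tau$. Since
$0\le K_s^\dagger K_s\le1$, the left side of (\ref{cuteq}) is at most
the sum of the positive eigenvalues, which is
$\int_0^\infty n(\tau)\,d\tau$.

Take $\chi\ne0$ in the span of the $n(\tau)$ eigenvectors, and put
$\varphi=\Phi\chi$ and $t=\epsilon\tau/2$. Then
$\langle\varphi,S\varphi\rangle>\epsilon\|\varphi\|^2+\tau\|\chi\|^2$
and $\|(1-R_t)\varphi\|\le\sqrt t\,\|\chi\|$. Replacing $\varphi$ by
$R_t\varphi$ changes $\langle\varphi,S\varphi\rangle$ by at most
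\[
2\sqrt t\,\|\varphi\|\,\|\chi\|
\le\tfrac\epsilon2\|\varphi\|^2+\tau\|\chi\|^2 .
\]
Hence
$\langle R_t\varphi,SR_t\varphi\rangle>\frac\epsilon2\|R_t\varphi\|^2$,
and in particular $R_t\varphi\neq0$. By the min-max principle,
$R_t(\Pi+\Pi')R_t$ has at least $n(\tau)$ eigenvalues above
$1+\epsilon/2$.

This operator is $WW^\dagger$ for the row $W=(R_t\Pi,\;R_t\Pi')$. Its
nonzero eigenvalues are therefore those of
\[
W^\dagger W\le1+
\begin{pmatrix}0&\Pi R_t\Pi'\\ \Pi'R_t\Pi&0\end{pmatrix}.
\]
So $\Pi R_t\Pi'$ has at least $n(\tau)$ singular values above
$\epsilon/2$, and $n(\tau)\le4\epsilon^{-2}\|\Pi R_t\Pi'\|_{\rm HS}^2$.
Integration with $d\tau=2\,dt/\epsilon$ gives (\ref{cuteq}).
\end{proof}

\begin{theorem}\label{th2}
If $1<r<2$ and $\eta_1\le(2-r)^3/128$, every source has an exact local
model that serves all masks and apertures.
\end{theorem}

\begin{proof}
Put $\epsilon=1-r/2$. For each $s$ and each pair $\{i,j\}$ we first find
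a function $0\le h(y,y')\le8\epsilon^{-3}$ such that $h\mu_{ij}$ has
total mass $rP_s/2$ and marginals at most $f_{s,i}$ and $f_{s,j}$.

Partition both screens into finitely many cells. Form a network with
capacities $f_{s,i}$ from an input node to the cells of screen $i$,
capacities $8\epsilon^{-3}\mu_{ij}$ from these to the cells of screen
$j$, and capacities $f_{s,j}$ from those to an output node. Every cut
has a capacity of the form
\[
f_{s,i}(A^c)+f_{s,j}(B^c)+8\epsilon^{-3}\mu_{ij}(A\times B),
\]
which is at least $(1-\epsilon)P_s=rP_s/2$ by Lemma~\ref{cut}. The
largest flow equals the smallest cut \cite{FF}. This gives a piecewise
constant $h$ that meets the conditions on the cells. Refine the
partitions so that they generate the Borel sets. Any weak-$*$ limit
point in $L^\infty(\mu_{ij})$ is the required $h$.

The model emits two kinds of pairs. With probability $r-1$, choose
$\{i,j\}$ uniformly and draw $(y,y')$ from $\mu_{ij}$. The idler is
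registered at $y$ if the screen is in plane $i$, at $y'$ if it is in
plane $j$, and nowhere else. Let $D_1$ fire with probability
$2\eta_1h/r\le16\eta_1\epsilon^{-3}\le1$. These pairs contribute
$(r-1)\eta_1P_s$ to $\Pr(C|s)$. Their coincidence density $g_j$ on
screen $j$ has mass $2(r-1)\eta_1P_s/m$, and
\[
g_j\le\frac{4(r-1)}{rm}\,\eta_1f_{s,j}\le\eta_1\eta_2f_{s,j},
\]
because $4(r-1)\le r^2$. The missing density
$b_j=\eta_1\eta_2f_{s,j}-g_j$ is thus nonnegative and has mass
$(2-r)\eta_1P_s/m$.

With the remaining probability $2-r$, choose one plane $j$ uniformly and
draw $y$ from $\rho_j$. The idler is registered only in that plane. Let
$D_1$ fire with probability $mb_j(y)/[(2-r)\rho_j(y)]$. Since
$f_{s,j}\le\rho_j$, this is at most $\eta_1r/(2-r)\le1$. These pairs
supply exactly $b_j$, and they add $(2-r)\eta_1P_s$ to $\Pr(C|s)$.

Finally, the density of all idler counts is
$[2(r-1)+(2-r)]\rho_j/m=\eta_2\rho_j$. All three relations in (\ref{QM})
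hold.
\end{proof}

The proof uses only $0\le K_s^\dagger K_s\le1$ and the unitarity of the
$U_{z_j}$. It therefore also covers arbitrary signal optics and lossless
lenses in the idler arm, and hence ghost imaging. Unlike
Theorem~\ref{th1}, it gives the response of $D_1$ directly in terms of
the initial data, without deriving it from (\ref{TWOI}).

\section{SLIT DIFFRACTION}

The converse results need two facts about slits. From now on the source
is
\begin{equation}\label{source}
\Phi=\sqrt{1-q^2}\;q^{\hat n},\qquad
\hat n=\tfrac12(x^2+p^2-1),\qquad 0<q<1 .
\end{equation}
By Mehler's formula this is the usual double Gaussian, proportional to
\[
\exp[-\vartheta(x_1+x_2)^2/4-(x_1-x_2)^2/4\vartheta],\qquad
\vartheta=(1-q)/(1+q).
\]
Both $x_1-x_2$ and $p_1+p_2$ have mean zero and variance $\vartheta$.

Let $L_j=Z_0+z_j$ and $a_j=k/Z_1+k/L_j$. The position at the mask, the
scaled position at $D_1$ and the scaled position on screen $j$ are the
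operators
\[
X=x_1+\frac{Z_0}{k}p_1,\qquad
V=-\frac{k}{Z_1}\Big(X+\frac{Z_1}{k}p_1\Big),\qquad
Y_j=\frac{k}{L_j}\Big(x_2+\frac{z_j}{k}p_2\Big).
\]
We describe apertures and screen regions in these scaled coordinates. We
have $[X,V]=-i$ and
\begin{equation}\label{EPR}
Y_j-(a_jX+V)=[k(x_2-x_1)+z_j(p_1+p_2)]/L_j .
\end{equation}
The mean square of (\ref{EPR}) tends to zero as $q\to1$.

The first fact concerns the half-period shift of the Talbot effect.
Suppose that, in a suitable unit of length, $a_j$ is $2^{\nu_j}$ times
an odd integer, with $0\le\nu_1<\dots<\nu_m$ after relabeling. We call
such planes \emph{resonant}. Resonant choices are dense, since the
rationals containing any prescribed power of $2$ are dense and a change
of unit clears their denominators.

Let $m\ge3$. For $1\le j\le m$ and $2\le c\le m-1$, define the positive
integers
\[
n_{jc}=2^{\max(\nu_c-\nu_j,0)},\qquad w_{jc}=n_{jc}a_j/2^{\nu_c},
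\]
and let $G$ be the largest of them. Their parities are
\begin{equation}\label{parity}
(w_{jc},n_{jc})\equiv
\begin{cases}(1,0)&j<c,\\(1,1)&j=c,\\(0,1)&j>c,\end{cases}\pmod 2 .
\end{equation}
Call real frequencies $\omega_2,\dots,\omega_{m-1}$
\emph{$\zeta$-tuned} if, to within $\zeta$ modulo $4\pi$,
\begin{equation}\label{tune}
\omega_c^2\equiv2\pi/2^{\nu_c},\qquad
\omega_c\omega_{c'}\equiv0\quad(c\ne c').
\end{equation}

Fix an integer $N$ and put $\delta=2\pi/N$. Let $\alpha=(\alpha_c)$ and
$\beta=(\beta_c)$ be lists of multiples of $\delta$ modulo $2\pi$. The
mask $T_\alpha$ is open where
$2^{\nu_c}\omega_cX\in[\alpha_c,\alpha_c+\delta)$ modulo $2\pi$ for
every $c$. The aperture $D_\beta$ is open where
$\omega_cV\in[\beta_c,\beta_c+\delta)$ modulo $2\pi$ for every $c$. Each
is a stack of $m-2$ periodic gratings. Given $H>0$, the \emph{bright
region} $A_j(s)$ of the setting $s=(T_\alpha,D_\beta)$ is the set of $Y$
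for which
\begin{equation}\label{bright}
n_{jc}\omega_cY\equiv w_{jc}\alpha_c+n_{jc}\beta_c+\pi w_{jc}n_{jc}
\pmod{2\pi}
\end{equation}
holds to within $H\delta$ for every $c$.

\begin{lemma}\label{talbot}
Fix resonant planes, $N$ and $H$. If the frequencies are $\zeta$-tuned
with $\zeta$ small enough, and $q$ is then close enough to $1$, the sums
over all $s=(T_\alpha,D_\beta)$ satisfy
\[
\sum_sP_s=1,\qquad
\sum_sf_{s,j}(A_j(s))\ge1-23mG^2/H^2\quad(1\le j\le m).
\]
\end{lemma}

\begin{proof}
The masks partition the line, and so do the apertures. Hence
$J=\bigoplus_{\alpha,\beta}D_\beta(V)T_\alpha(X)$ is an isometry on
two-photon states. This gives the first relation.

Fix $j$ and $c$, and write $w=w_{jc}$, $n=n_{jc}$,
$\hat\alpha=2^{\nu_c}\omega_cX$ and $\hat\beta=\omega_cV$. Since
$[X,V]=-i$,
\[
e^{in\omega_c(a_jX+V)}
=e^{-iwn2^{\nu_c}\omega_c^2/2}\,e^{iw\hat\alpha}e^{in\hat\beta}.
\]
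By (\ref{tune}), the scalar factor is $(-1)^{wn}+O(\zeta)$. We now make
four replacements:
\begin{align*}
e^{in\omega_cY_j}J\Phi
&\approx(-1)^{wn}Je^{iw\hat\alpha}e^{in\hat\beta}\Phi
 \approx(-1)^{wn}e^{iw\alpha_c}Je^{in\hat\beta}\Phi\\
&\approx(-1)^{wn}e^{iw\alpha_c}e^{in\hat\beta}J\Phi
 \approx(-1)^{wn}e^{i(w\alpha_c+n\beta_c)}J\Phi ,
\end{align*}
where $\alpha_c$ and $\beta_c$ act as numbers on each summand.

The norm error of the first step is $O(\zeta)$ plus a term that vanishes
as $q\to1$. This follows from (\ref{EPR}), because $Y_j$ commutes with
all signal operators. The second and fourth errors are at most $w\delta$
and $n\delta$, by the definitions of $T_\alpha$ and $D_\beta$.

In the third step, $e^{in\hat\beta}$ commutes with $D_\beta$ and
translates $X$ by $n\omega_c$, up to sign. The squared error is twice
the probability that this translation changes the label $\alpha$ of $X$.
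By (\ref{tune}), it moves each phase $2^{\nu_{c'}}\omega_{c'}X$ by
$O(\zeta)$ modulo $2\pi$. For small $\zeta$ the frequencies are nonzero,
so each phase becomes uniform as $q\to1$ and the Gaussian distribution
of $X$ widens. The limiting squared error is therefore $O(N\zeta)$.

The total error can thus be made at most $3G\delta$. Where
(\ref{bright}) fails for this $c$, the first and last phase factors in
the chain differ by at least $2H\delta/\pi$. By Chebyshev's inequality,
this has probability at most $(3\pi G/2H)^2<23G^2/H^2$ in the state
$J\Phi$. Summing over $c$ completes the proof.
\end{proof}

Straight rays would obey (\ref{bright}) without its last term. That term
is the sign in a product of commuting displacement operators, familiar
from proofs of contextuality \cite{Mermin,Clifton}.

The second fact is that slits and an off-axis pinhole can imitate any
complex mask. This is detour-phase holography \cite{Lohmann}, with the
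source itself removing the unwanted orders. Inserting the kernel of
$U_{Z_1}$ into $\sigma_s$ gives
\begin{equation}\label{adv}
\sigma_s=\int_D\frac{dV}{2\pi}\,
|\Phi U_{Z_0}\psi_V\rangle\langle\Phi U_{Z_0}\psi_V|,\qquad
\psi_V(x)=T(x)\,e^{ikx^2/2Z_1+iVx}.
\end{equation}

\begin{lemma}\label{holo}
Let $T$ be piecewise continuous with bounded support and $|T|\le1$, and
let $D$ be a bounded interval. There are slit masks $T_\Omega$ such that
$\sigma_{(T_\Omega,D+\Omega)}\to\pi^{-2}\sigma_{(T,D)}$ in trace norm as
$\Omega\to\infty$.
\end{lemma}

\begin{proof}
Divide the line into cells of length $2\pi/\Omega$. In the cell with
center $x_0$, open the set where
\[
\cos[\Omega x-\arg T(x_0)]>\sqrt{1-|T(x_0)|^2}.
\]
This consists of at most two intervals. The mean of
$T_\Omega e^{i\Omega x}$ over the cell is $T(x_0)/\pi$, so
$T_\Omega e^{i\Omega x}\to T/\pi$ weakly in $L^2$. Since $\Phi$ is
compact, the corresponding vectors in (\ref{adv}) converge in norm for
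each $V\in D$. Dominated convergence gives the result.
\end{proof}

\section{TWO-PHOTON GHOST DIFFRACTION}

We now show that the range of $r$ in Theorem~\ref{th2} cannot be
extended past $2$. When $r>2$, a local model must sometimes prepare
bright-region counts in three planes at once. We choose the gratings so
that any three positions are bright for very few settings.

\begin{theorem}\label{th3}
Let $r>2$ and $\eta_1>0$, and fix $Z_0$ and $Z_1$. For an open dense set
of screen positions $(z_1,\dots,z_m)$, there are a Gaussian source and
finitely many settings, each a slit mask with a slit aperture, for which
no local model is exact.
\end{theorem}

\begin{proof}
Here $m\ge3$. We first take resonant planes.

\emph{Settings.} Number the edges of the complete graph on $\Lambda$
vertices by $e=1,\dots,M$, where $M=\Lambda(\Lambda-1)/2$. To the edge
$e$ joining the vertices $u<u'$, assign the frequencies
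\begin{equation}\label{edge}
\omega_{e,c}=2^e(\theta_{u,c}-\theta_{u',c}),\qquad 2\le c\le m-1 .
\end{equation}
The real numbers $\theta_{u,c}$ can be chosen so that all $M$ lists are
$\zeta$-tuned, for any $\zeta>0$. To see this, regard the products
$\omega_{e,c}\omega_{e,c'}$ with $c\le c'$ as polynomials in the
$\theta$'s. Each contains a monomial $\theta_{u,c}\theta_{u',c'}$ found
in none of the others. At algebraically independent $\theta$'s, their
values are therefore linearly independent over the rationals. By
Kronecker's theorem \cite{HW}, the positive multiples of this vector of
values are dense modulo $4\pi$. A common rescaling of the $\theta$'s
then achieves (\ref{tune}).

The settings are $s=(e,\alpha,\beta)$, with the gratings of Sec.~III
built from the frequencies of edge $e$. Consider
\begin{equation}\label{bell}
\mathcal B=\sum_s\Big[\sum_{j=1}^m\Pr(C,A_j(s)|s,j)-2\Pr(C|s)\Big].
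\end{equation}

\emph{Local bound.} Fix the initial data. They determine a position
$Y_j$, or no count, in each plane. The term $s$ of (\ref{bell}) is at
most $m-2$, and it is positive only if $Y_j\in A_j(s)$ in at least three
planes. We count the settings for which this happens in three given
planes $i<c<l$.

First fix $e$ and a grating index $c'$. The determinant
\[
d=w_{ic'}n_{lc'}-w_{lc'}n_{ic'}
=n_{ic'}n_{lc'}(a_i-a_l)/2^{\nu_{c'}}
\]
is a nonzero integer with $|d|\le G^2$. Conditions (\ref{bright}) for
planes $i$ and $l$ fix $d\alpha_{c'}$ and $d\beta_{c'}$ modulo $2\pi$ to
within $2GH\delta$. Multiplication by $d$ modulo $N$ is at most
$|d|$-to-one. The number of possible $(\alpha,\beta)$ is therefore at
most
\[
\kappa=[G^2(4GH+1)]^{2(m-2)},
\]
which depends on neither $N$ nor $\Lambda$.

Next we count the possible edges, using the grating whose index is the
middle plane $c$. The three vectors $\mathbf v_j=(w_{jc},n_{jc})$,
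$j=i,c,l$, satisfy $\sum d_j\mathbf v_j=0$ with
\[
d_i=\det(\mathbf v_c,\mathbf v_l),\qquad
d_c=\det(\mathbf v_l,\mathbf v_i),\qquad
d_l=\det(\mathbf v_i,\mathbf v_c).
\]
By (\ref{parity}), $d_c$ is odd, and $w_{jc}n_{jc}$ is odd only for
$j=c$. Adding the three conditions (\ref{bright}) with weights $d_j$
eliminates $\alpha_c$ and $\beta_c$. It gives
\begin{equation}\label{odd}
\omega_{e,c}\,t\equiv\pi\pmod{2\pi}\quad
\text{to within }3G^2H\delta ,
\end{equation}
where $t=\sum d_jn_{jc}Y_j$ does not depend on $e$.

Take $N$ so large that $2^M\cdot3G^2H\delta\le\pi$. Then the edges that
satisfy (\ref{odd}) contain no cycle. Indeed, on a cycle with largest
label $e^*$, Eq.~(\ref{edge}) gives
\[
\sum_e\pm2^{e^*-e}\,\omega_{e,c}\,t=0 .
\]
By (\ref{odd}), the term $e^*$ is near an odd multiple of $\pi$ and
every other term is near an even multiple. The total error is less than
$\pi$, which is a contradiction. A graph without cycles has at most
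$\Lambda-1$ edges. Summing over triples of planes and averaging over the
initial data, we find that every local model obeys
\begin{equation}\label{local}
\mathcal B\le(m-2)\binom m3\kappa\,(\Lambda-1).
\end{equation}

\emph{Quantum value.} Lemma~\ref{talbot}, applied to each edge, gives
\begin{equation}\label{quantum}
\mathcal B\ge\tfrac12\Lambda(\Lambda-1)\,\eta_1
\big[r(1-23mG^2/H^2)-2\big].
\end{equation}
Choose $H$ so that the bracket is positive. Next choose $\Lambda$ so
that (\ref{quantum}) exceeds (\ref{local}). Then choose $N$, $\zeta$,
the $\theta$'s and $q$, in that order.

The violation is strict and involves finitely many settings. It survives
when the gratings are cut off at a large finite width. It also survives
small changes of the $z_j$, since $U_z$ is strongly continuous. Resonant
planes are dense, so the theorem follows.
\end{proof}

Theorem~\ref{th3} varies the aperture of $D_1$ as well as the mask. Our
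last result keeps the single fixed pinhole of the original experiment.

\begin{theorem}\label{th4}
Let $\eta_2=1$ and $\eta_1>0$, and fix any $Z_0$, $Z_1$ and
$z_1\ne z_2$. There are a Gaussian source, one fixed pinhole and
finitely many slit masks for which no local model is exact.
\end{theorem}

\begin{proof}
Divide each screen into the strips $A_u=[ub-b/2,\,ub+b/2)$, where $u$ is
an integer. Take settings $s_{uv}$ indexed by finitely many pairs of
integers. Every local model satisfies
\begin{equation}\label{bell2}
\sum_{u,v}\big[\Pr(C,A_u|s_{uv},1)+\Pr(C,A_v|s_{uv},2)
-\Pr(C|s_{uv})\big]\le1 .
\end{equation}
Indeed, for fixed initial data each term is at most $1$. It is positive
only if $Y_1\in A_u$ and $Y_2\in A_v$, which holds for at most one pair.
We show that complex masks make the quantum value arbitrarily large.

\emph{A mask with two foci.} Let $\Delta=|a_1-a_2|$ and
\[
T(x)=\tfrac12e^{-x^2/2\ell^2}
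\big(e^{-ia_1x^2/2}+e^{i\theta}e^{-ia_2x^2/2}\big).
\]
Let $e_1$ and $e_2$ be its two terms, normalized. Choose $\theta$ to
make their overlap positive. A Gaussian integral shows that the overlap
is $g=(1+\Delta^2\ell^4/4)^{-1/4}$. Put
$b=(4/\ell)\sqrt{2\ln(8/g)}$, and let the pinhole be $|V|\le b/4$.

For the moment, replace $\Phi$ by the identity in (\ref{adv}). The wave
$\psi_V$ then produces on screen $j$ the density
\[
\frac1{2\pi}\Big|\int T(x)\,e^{ia_jx^2/2-i(Y-V)x}\,dx\Big|^2 .
\]
With $e_j$ in place of $T$, this density is proportional to
$e^{-\ell^2(Y-V)^2}$. Its weight outside $A_0$ is at most
$e^{-\ell^2b^2/16}=(g/8)^2$. The overlap of $T/\|T\|$ with $e_j$ is
$\sqrt{(1+g)/2}$. On each screen, the fraction of the light from $T$
that falls in $A_0$ is thus at least
\[
\big(\sqrt{(1+g)/2}-g/8\big)^2\ge\tfrac12+\tfrac g4 .
\]
Let $\Gamma$ be the term $u=v=0$ of (\ref{bell2}), computed in this way
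with $\eta_1=1$. Since $\|T\|^2\ge\sqrt\pi\,\ell/2$,
\begin{equation}\label{gamma}
\Gamma\ge\frac b{4\pi}\cdot\frac g2\,\|T\|^2
\ge\frac{b\ell g}{16\sqrt\pi}.
\end{equation}

\emph{Translates.} For $s_{uv}$ use the mask $T(x-x_0)e^{ip_0x}$, where
$p_0+a_1x_0=ub$ and $p_0+a_2x_0=vb$. This shifts the two patterns by
$ub$ and $vb$, so every term has the same ideal value $\Gamma$. Up to a
phase, the vector $U_{Z_0}\psi_V$ undergoes a phase-space displacement
$W_\xi$. Here $\xi$ is the image of $(x_0,p_0)$ under two shears, so it
ranges over a lattice with cell area $b^2/\Delta$.

\emph{The finite source.} Restore (\ref{source}) with $q=e^{-\gamma}$,
and keep the lattice points with $\gamma|\xi|^2\le1$. We have
$W_\xi^\dagger\hat nW_\xi=\hat n+\xi\cdot(x,p)+|\xi|^2/2$. For a
Schwartz function $\varphi$ it follows that
\[
\big\|(q^{\hat n}-e^{-\gamma|\xi|^2/2})W_\xi\varphi\big\|
\le\gamma\,\big\|[\hat n+\xi\cdot(x,p)]\varphi\big\|=O(\sqrt\gamma).
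\]
By approximation, the left side tends to zero uniformly in these $\xi$
and over the compact set of vectors $\varphi=U_{Z_0}\psi_V$,
$|V|\le b/4$. Each term of (\ref{bell2}) is therefore
$\eta_1(1-q^2)[e^{-\gamma|\xi|^2}\Gamma+o(1)]$, and there are
$O(1/\gamma)$ terms. As $\gamma\to0$, their sum is a Riemann sum with
limit
\[
2\pi(1-e^{-1})\,\frac{\eta_1\Delta\Gamma}{b^2}
\ge\frac{\sqrt\pi\,(1-e^{-1})}{32}\,
\frac{\eta_1\Delta\ell^2g}{\sqrt{2\ln(8/g)}} ,
\]
where we used (\ref{gamma}). This diverges as $\ell\to\infty$, because
$g\sim(2/\Delta\ell^2)^{1/2}$.

Choose $\ell$ and then $\gamma$ so that the sum exceeds $\pi^2$. It
still does so after the masks are cut off at a large finite width.
Lemma~\ref{holo}, with one large $\Omega$ for all the masks, gives slit
masks and a single pinhole that violate (\ref{bell2}).
\end{proof}

\section{SUMMARY}

With one idler plane, ghost diffraction has an exact local trajectory
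explanation for every source, mask and aperture. It keeps Dalton's
equation of motion and common starting point, and changes the wave
launched with the signal particle. Such an explanation cannot be
extended to all experiments with a movable screen. Dalton's model
registers the idler in every plane, so Theorem~\ref{th4} applies to it,
whatever local choice is made for $u$, $F$ and the initial conditions.

With losses, the boundary is $m\eta_2=2$. Below it, a sufficiently
inefficient signal detector makes every ghost experiment local. Above
it, no positive signal efficiency is small enough to do so.

These results are theorems of paraxial theory, with loss modeled as
missed counts and with no dark counts. The angles involved can be made
small: multiplying all axial distances by a large factor, and all
transverse lengths by its square root, leaves every probability
unchanged. The violations require strong entanglement and very many
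masks, and we do not offer them as practical designs. We have not
decided the boundary case $m\eta_2=2$ for $m>2$, or found the best bound
on $\eta_1$ in Theorem~\ref{th2}.

\end{document}
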